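\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
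\DeclareMathOperator{\diag}{diag}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{The Sharp Free Khintchine Inequality for Every Real Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the $L^p$ norm of $X = \sum_i A_i \otimes s_i$, where the $s_i$ are free standard semicircular variables and the $A_i$ are arbitrary self-adjoint elements of a tracial von Neumann algebra.  For every real $p \geq 4$, we prove that $\norm{X}_p \leq \norm{s_1}_p \norm{(\sum_i A_i^2)^{1/2}}_p$, and we identify the cases of equality.  This extends Buchholz's optimal constants from even integers to real exponents.  We deduce the optimal constant for circular variables and for free group generators with matrix coefficients, again for every real $p \geq 4$.

For large $p$, the proof shows that the difference of the $p$th powers of the two sides is monotone under a certain rescaling of the coefficients.  The monotonicity comes from an explicit trial vector in the Fock space and a non-commutative version of Sidorenko's inequalities for trees.
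\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-commutative Khintchine Inequalities}

Let $\cB$ be a von Neumann algebra with a faithful normal tracial state $\tr$, and let $s_1$, \dots, $s_r$ be free standard semicircular variables with respect to a trace $\phi$.  Given self-adjoint $A_1$, \dots, $A_r \in \cB$, consider
\begin{equation} \label{eq:defX}
X = \sum_{i=1}^r A_i \otimes s_i, \qquad d = \sum_{i=1}^r A_i^2, \qquad \sigma = d^{1/2}.
\end{equation}
We write $\tau = \tr \otimes \phi$ and $\norm{X}_p = \tau(|X|^p)^{1/p}$.  The \emph{free Khintchine inequality} says that for $p > 2$,
\begin{equation} \label{eq:Khintchine}
\norm{\sigma}_p \leq \norm{X}_p \leq K_p \norm{\sigma}_p,
\end{equation}
with a constant that does not depend on $\cB$, $r$, or the coefficients.  We denote by $K_p$ the smallest such constant.

Inequalities of this type originate with Lust-Piquard \cite{LP1986} and Lust-Piquard and Pisier \cite{LPP1991}, who considered independent signs in place of the $s_i$.  Haagerup and Pisier \cite{HP1993} showed that for free variables the inequality persists at $p = \infty$; see \cite[\S 9.7 - 9.9]{Pisier2003} for an exposition.  The operator $X$ also serves as a model for the Gaussian random matrix with the same coefficients, and so its norms appear as the leading terms in matrix concentration inequalities \cite{BBvH2023,BKNPW2026}.

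For independent signs with scalar coefficients, the optimal constants are known for every real exponent by Haagerup \cite{Haagerup1981}.  With operator coefficients, the following sharp results are the closest to ours:
\begin{itemize}
	\item for $p = \infty$, the constant is $2$ \cite{HP1993}, and Lehner \cite{Lehner1999} gave a variational formula for $\norm{X}$ itself;
	\item for \emph{even integers} $p$, Buchholz found the optimal constants for $q$-Gaussian and circular variables \cite{Buchholz2001} and for signs and fermions \cite{Buchholz2005}, and in particular he showed that $K_p = \norm{s_1}_p$;
	\item for $p = 1$, where the inequality takes a dual form, Haagerup and Musat \cite{HM2007} found the optimal constant for complex Gaussian variables.
\end{itemize}
To our knowledge, the value of $K_p$ has not appeared in the literature for any finite $p > 2$ other than the even integers.  Buchholz's method expands $\tau(X^p)$ as a sum over pairings and estimates the terms one at a time, and there is no such expansion for other exponents.  Nor can interpolation between even exponents produce the constant $\norm{s_1}_p$, since $\log \norm{s_1}_p$ is a strictly convex function of $1/p$.

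\subsection{Statement of Results}

Let $\mu$ be the standard semicircle law, and for real $k \geq 0$, denote
\[
C_k = \int |x|^{2k}\,d\mu(x) = \frac{\Gamma(2k+1)}{\Gamma(k+1)\Gamma(k+2)}.
\]
For integer $k$, these are the Catalan numbers $1$, $1$, $2$, $5$, $14$, \dots.

\begin{theorem} \label{thm:main}
Let $X$ and $\sigma$ be as in \eqref{eq:defX}.  For every real $p \geq 4$, we have
\begin{equation} \label{eq:main}
\tau(|X|^p) \leq C_{p/2} \tr(\sigma^p).
\end{equation}
If $p = 4$, equality always holds.  If $p > 4$, equality holds if and only if $\sigma$ commutes with every $A_i$.  In particular, $K_p = \norm{s_1}_p$ for all $p \geq 4$.
\end{theorem}

The range of exponents cannot be enlarged to any $p \in (2,4)$, where a short argument gives $K_p = 2^{1/p} > \norm{s_1}_p$ (Proposition \ref{prop:belowfour}).  Thus, $K_p^p = \max(2,C_{p/2})$ for every $p > 2$.  We also obtain the optimal constant in the $L^p$ version of the Haagerup-Pisier inequality.

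\begin{corollary} \label{cor:freegroup}
Let $x_1$, \dots, $x_r$ be either free standard circular variables or the generators of a free group in its group von Neumann algebra.  For arbitrary $A_1$, \dots, $A_r \in M_N(\C)$ and every real $p \geq 4$, we have
\begin{equation} \label{eq:freegroup}
\norm[\Big]{\sum_i A_i \otimes x_i}_p^p \leq \frac{C_{p/2}}{2} \left( \norm[\Big]{\Bigl(\sum_i A_i^*A_i\Bigr)^{1/2}}_p^p + \norm[\Big]{\Bigl(\sum_i A_iA_i^*\Bigr)^{1/2}}_p^p \right).
\end{equation}
In both cases, the constant is the smallest one valid for all $r$, even if the average of the two terms is replaced by their maximum.
\end{corollary}

\subsection{Scope and Approach}

Write $p = 2k$.  For $k < 3$, the function $|x|^{2k}$ is a mixture of resolvents up to a polynomial of degree at most $4$.  The moments of $X$ of those degrees only depend on $\sigma$, and this makes the small exponents easy.  Most of the paper concerns the case $k = n + \kappa$, where $n \geq 3$ is an integer and $0 < \kappa < 1$.  The proof then has three steps.

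First, we rescale the coefficients by $A_i \mapsto (1 - h d^{1-\kappa}) A_i (1 - h d^{1-\kappa})$ for small $h$.  Iterating this operation drives the coefficients to zero.  The first-order change in $\tau(|X|^{2k})$ is a multiple of the weighted moment $\tau(d^{1-\kappa}|X|^{2k})$, which is homogeneous of the \emph{even integer} degree $2n + 2$ in the coefficients.  So it suffices to estimate this weighted moment.

Second, the weighted moment is an integral of minima of quadratic functionals on the Fock space, and hence any trial vector gives an upper bound.  In the scalar case, the minimizer has nonnegative coefficients up to degree $n$.  We copy these coefficients to the operator-valued case, and they contribute a positive combination of terms indexed by plane trees.  All but two of the trees satisfy a better bound than the one Buchholz uses.

Third, above degree $n$ the coefficients of the minimizer alternate in sign.  The resulting cancellation is only approximate in the operator-valued case, and we must show that the error is smaller than what was gained from the trees.

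We make no assumption on the coefficients in Theorem \ref{thm:main} beyond self-adjointness, and $\cB$ need not admit matrix approximations.  The normalization of the trace has no effect on \eqref{eq:main} or \eqref{eq:freegroup}, so both inequalities extend by approximation to coefficients in the Schatten class.  The proof of Theorem \ref{thm:main} uses only standard background.  The free group case of Corollary \ref{cor:freegroup} also uses a theorem of Hein\"avaara \cite{Heinavaara2025}.

\subsection{Overview}

In \S \ref{sec:preliminaries}, we fix notation for the covariance map and the Fock space.  In \S \ref{sec:trees}, we prove the upper bound for trees, and in \S \ref{sec:moving}, we prove the lower bound on inner products that controls the alternating terms.  These are combined in \S \ref{sec:weighted} to estimate the weighted moment.

In \S \ref{sec:mainproof}, we prove Theorem \ref{thm:main}, and in \S \ref{sec:freegroup}, we deduce Corollary \ref{cor:freegroup}.  We end in \S \ref{sec:conclusion} with two questions that the method leaves open.

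\section{Preliminaries} \label{sec:preliminaries}

We refer to \cite{NS2006} for background on free probability and to \cite{Speicher1998} for operator-valued semicircular variables.  Inner products are linear in the second argument.

\subsection{The Covariance Map}

The \emph{covariance} of $X$ is the completely positive map $\eta(b) = \sum_i A_i b A_i$ on $\cB$.  It satisfies $\eta(1) = d$ and $\tr(b\, \eta(b')) = \tr(\eta(b) b')$.

\begin{observation} \label{obs:regularization}
Appending the coefficient $\epsilon 1$ replaces $d$ by $d + \epsilon^2$ and $\eta$ by $\eta + \epsilon^2 \id$, and it changes $X$ by $2\epsilon$ in norm.  Hence, when proving a non-strict inequality between norm-continuous quantities, we may assume that $d$ is invertible.
\end{observation}

\begin{definition}
Let $\Pi$ be the sum over $i$ of the joint spectral measures of left and right multiplication by $d$ at the vectors $A_i \in L^2(\cB)$.  Thus, $\Pi$ is a finite symmetric measure on $[0,\norm{d}]^2$, and for continuous $f$ and $g$,
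\begin{align}
\tr[f(d)\, \eta(g(d))] &= \int f(u) g(v)\,d\Pi(u,v), \nonumber \\
\sum_i \norm{f(d) A_i - A_i f(d)}_2^2 &= \int |f(u) - f(v)|^2\,d\Pi(u,v). \label{eq:commutator}
\end{align}
For an integer $n \geq 2$, we define
\[
S_n = \tr(d^{n+1}), \qquad \delta_n = S_n - \tr[d\, \eta(d^{n-1})].
\]
\end{definition}

\begin{lemma} \label{lem:delta}
For $n \geq 2$, the following hold.
\begin{enumerate}[(1)]
	\item We have $\delta_n \geq 0$, with equality if and only if $d$ commutes with every $A_i$.
	\item If $0 < \gamma \leq 1$, then $\tr[d^\gamma \eta(d^{n-\gamma})] \geq S_n - \delta_n$.
	\item If $d$ is invertible and $y \in \R$, then
	\[
	\sum_j \norm{\sigma^{n+iy} A_j - A_j \sigma^{n+iy}}_2^2 \leq \left(1 + \frac{y^2}{n^2} \right) \frac{n^2}{2(n-1)} \delta_n.
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry of $\Pi$,
\[
\delta_n = \frac{1}{2} \int (u - v)(u^{n-1} - v^{n-1})\,d\Pi(u,v).
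\]
This is nonnegative, and it vanishes exactly when $\Pi$ is supported on the diagonal.  So (1) follows from \eqref{eq:commutator}.  Claim (2) holds because $u^\gamma v^{n-\gamma} + u^{n-\gamma} v^\gamma$ is a non-increasing function of $\gamma \in (0,n/2]$.  For (3), let $0 < v < u$.  By the Cauchy-Schwarz inequality,
\begin{align*}
|u^{(n+iy)/2} - v^{(n+iy)/2}|^2 &\leq \frac{n^2 + y^2}{4} \left( \int_v^u x^{n/2-1}\,dx \right)^2 \\
&\leq \frac{n^2 + y^2}{4(n-1)} (u - v)(u^{n-1} - v^{n-1}).
\end{align*}
(For $y = 0$, this is the Stroock-Varopoulos inequality.)  Now integrate against $\Pi$ and use \eqref{eq:commutator}.
\end{proof}

\subsection{The Fock Space}

Let $\mathcal{F}$ be the full Fock space over $\C^r$, with left creation operators $\ell_1$, \dots, $\ell_r$ and vacuum state $\phi$.  We realize $s_i$ as $\ell_i + \ell_i^*$.  Let
\[
\cH = L^2(\cB) \otimes \mathcal{F} = \bigoplus_{j \geq 0} \cH_j, \qquad \cH_j = L^2(\cB) \otimes (\C^r)^{\otimes j},
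\]
and let $\Omega = 1 \in \cH_0$.  The algebra $\cB$ acts on $\cH$ by left multiplication on the first factor.  For $T \in \cB \otimes B(\mathcal{F})$, we write $E[T] = (\id \otimes \phi)(T)$ and $\tau(T) = \tr E[T] = \ip{\Omega, T\Omega}$.  Setting $\ell = \sum_i A_i \otimes \ell_i$, we have
\[
X = \ell + \ell^*, \qquad \ell^* b \ell = \eta(b) \text{ for } b \in \cB.
\]

We denote by $R$ the operator of \emph{right} multiplication by $\sigma$ on the first factor.  It is positive, it preserves each $\cH_j$, it commutes with $\cB$, $\ell$, and $\ell^*$, and it satisfies $R \Omega = \sigma \Omega$.

\begin{definition}
The \emph{height} of a word in the letters $\ell$ and $\ell^*$ is the number of $\ell$'s minus the number of $\ell^*$'s.  A word is \emph{admissible} if each of its final substrings has nonnegative height.  A \emph{Dyck word} is an admissible word of height zero.
\end{definition}

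If $W$ is admissible of height $j$, then $W\Omega \in \cH_j$, and if $W$ is not admissible, then $W\Omega = 0$.  If $W$ and $W'$ are admissible of the same height, then $W^*W'$ is a Dyck word.

The Dyck words $w_1 \dots w_{2m}$ correspond bijectively to the non-crossing pairings $\pi$ of $\{1,\dots,2m\}$, where $w_a = \ell^*$ exactly when $a$ is the smaller element of its pair.  Because $\ell_i^* \ell_j$ is $1$ for $i = j$ and $0$ otherwise, we have for $b_1$, \dots, $b_{2m} \in \cB$ that
\begin{equation} \label{eq:pairing}
\tau(w_1 b_1 \dots w_{2m} b_{2m}) = \sum \tr(A_{i_1} b_1 \dots A_{i_{2m}} b_{2m}),
\end{equation}
where the sum is over the indices that are constant on each pair of $\pi$.  The right hand side is unchanged if we rotate $\pi$ and the $b_a$'s simultaneously.

\subsection{Fractional Powers}

For $0 < \kappa < 1$, let $c_\kappa = \pi^{-1} \sin(\pi \kappa)$, so that
\begin{equation} \label{eq:fractional}
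|x|^{2\kappa} = c_\kappa \int_0^\infty \frac{x^2}{x^2 + t}\, t^{\kappa - 1}\,dt \text{ for } x \in \R.
\end{equation}
The next observation is the quadratic $K$-functional formula from real interpolation.

\begin{observation} \label{obs:trial}
Let $Y$ be a bounded self-adjoint operator on a Hilbert space, and let $\xi$ be a vector.  Then
\[
\norm[\big]{|Y|^\kappa \xi}^2 = c_\kappa \int_0^\infty \min_\zeta \left( \norm{\xi - \zeta}^2 + t^{-1} \norm{Y\zeta}^2 \right) t^{\kappa-1}\,dt.
\]
Indeed, by completing the square, the minimum is attained at $\zeta = t(Y^2 + t)^{-1} \xi$ and is equal to $\ip{\xi, Y^2(Y^2 + t)^{-1} \xi}$.
\end{observation}

\section{An Inequality for Plane Trees} \label{sec:trees}

A Dyck word of length $2m$ describes the contour of a rooted plane tree with $m$ edges.  If $\cB$ is a matrix algebra and $\eta$ restricts to the adjacency operator of a graph on the diagonal matrices, then $\tau$ of the word counts homomorphisms from the tree into the graph, up to normalization.  Sidorenko \cite{Sidorenko1994} showed that the star has the most homomorphisms, and the next largest count belongs to the star with one subdivided edge; see \cite{Sidorenko1994,CL2014}.  Buchholz's estimate is a non-commutative version of the first fact.  We need a non-commutative version of the second.

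\begin{definition}
For $m \geq 3$, the \emph{stars} of length $2m$ are the two Dyck words $(\ell^*\ell)^m$ and $\ell^* (\ell^*\ell)^{m-1} \ell$.  They correspond to the two pairings in which every pair consists of cyclic neighbors.  The value of $\tau$ on either of them is $\tr(d^m)$.
\end{definition}

\begin{proposition} \label{prop:trees}
If $m \geq 3$ and $W$ is a Dyck word of length $2m$ which is not a star, then
\[
|\tau(W)| \leq \tr[d^{m-2} \eta(d)] = S_{m-1} - \delta_{m-1}.
\]
\end{proposition}

We first prove the bound up to a logarithmic factor by decomposing the spectrum of $d$, and then we remove that factor by taking tensor powers.  This strategy is modeled on the asymptotic spectral pinching method for trace inequalities; see \cite{SBT2017}.

\begin{proof}
Assume that $d$ is invertible, and denote $\beta = \tr[d^{m-2}\eta(d)]$.  Write $\tau(W)$ as in \eqref{eq:pairing}.  For each pair consisting of cyclic neighbors, summing over its index produces a factor of $d$.  Since $W$ is not a star, some number $L \geq 1$ of pairs remain.  Thus,
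\[
\tau(W) = \sum \tr(A_{i_1} d^{j_1} A_{i_2} d^{j_2} \dots A_{i_{2L}} d^{j_{2L}}),
\]
where the indices are constant on the pairs of a non-crossing pairing $\pi$ of $\{1,\dots,2L\}$, and $L + \sum_a j_a = m$.  None of the remaining pairs consisted of neighbors originally, and therefore
\begin{equation} \label{eq:leaf}
j_a \geq 1 \text{ whenever $\pi$ pairs $a$ with $a + 1$ modulo $2L$.}
\end{equation}

For $x \in 2^{\mathbb{Z}}$, let $e_x$ be the spectral projection of $d$ for $(x/2,x]$.  Expanding each $d^{j_a}$ as $\sum_x d^{j_a} e_x$, we get one term for each choice of labels $x_1$, \dots, $x_{2L}$.  We claim that each term has absolute value at most $2^{m-1} \beta$.

Fix the labels, and let $b_a = d^{j_a} e_{x_a}$.  After a rotation, we may assume that $M := x_{2L}$ is the largest label.  Let $w_1 \dots w_{2L}$ be the Dyck word of the rotated pairing, and write $x = x_1$ and $x' = x_{2L-1}$.  Since $w_1 = \ell^*$ and $w_{2L} = \ell$, our term is equal to
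\[
\ip{e_x \ell e_M \Omega, \; Z\, e_{x'} \ell b_{2L} \Omega}, \qquad \text{where } Z = b_1 w_2 b_2 \dots w_{2L-1} b_{2L-1}.
\]
The two vectors satisfy
\[
\norm{e_x \ell e_M \Omega}^2 = \tr[e_M \eta(e_x)], \qquad \norm{e_{x'} \ell b_{2L} \Omega}^2 \leq M^{2j_{2L}} \tr[e_M \eta(e_{x'})].
\]

To estimate $Z$, note that $\norm{b_a} \leq x_a^{j_a}$, and that $\ell^* \ell = d$ implies
\[
\norm{e_{x_{a-1}} w_a e_{x_a}} \leq \begin{cases} x_a^{1/2}, & w_a = \ell, \\ x_{a-1}^{1/2}, & w_a = \ell^*. \end{cases}
\]
Hence, $\norm{Z}$ is bounded by a product of nonnegative powers of the labels with total degree $m - 1 - j_{2L}$.  If $L \geq 2$, then the exponent of $x_1$ is at least $1/2$, because either $w_2 = \ell^*$, or else $1$ is paired with $2$ and \eqref{eq:leaf} applies.  The same holds for $x_{2L-1}$, because either $w_{2L-1} = \ell$, or else $2L-1$ is paired with $2L$.  If $L = 1$, then $x = x' = x_1$ has exponent $j_1 \geq 1$.  In all cases,
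\[
\norm{Z} \leq (xx')^{1/2} M^{m - 2 - j_{2L}}.
\]
Our term is therefore bounded by the geometric mean of $x M^{m-2} \tr[e_M \eta(e_x)]$ and the same expression with $x'$.  Each of these is at most $2^{m-1} \beta$, since $x e_x \leq 2d$ and $M^{m-2} e_M \leq (2d)^{m-2}$.  This proves the claim.

Counting the nonzero projections $e_x$, we conclude that
\[
|\tau(W)| \leq 2^{m-1} \bigl(2 + \log_2(\norm{d} \norm{d^{-1}})\bigr)^{2m} \beta.
\]
Now apply this inequality to the $r^N$ coefficients $A_{i_1} \otimes \dots \otimes A_{i_N} \in \cB^{\otimes N}$.  Then $d$, $\tau(W)$, and $\beta$ are replaced by $d^{\otimes N}$, $\tau(W)^N$, and $\beta^N$, and the prefactor grows polynomially in $N$.  We finish by taking $N$th roots and letting $N \to \infty$.
\end{proof}

\section{Moving Weights in the Fock Space} \label{sec:moving}

In this section, we fix an integer $n \geq 3$, we abbreviate $S = S_n$ and $\delta = \delta_n$, and we assume that $d$ is invertible.  Then $V = \ell \sigma^{-1}$ is an isometry, and $V^* b V = \sigma^{-1} \eta(b) \sigma^{-1} \in \cB$ for $b \in \cB$.  If $\delta = 0$, then $V$ commutes with $\sigma$.  We will estimate the error made by moving powers of $\sigma$ past $V$ in general.

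\subsection{Stationary Vectors}

\begin{definition}
A vector $\chi \in \cH$ is \emph{stationary} if $\ip{\chi, b\chi} = \tr(db)$ for all $b \in \cB$.  Note that this implies $\norm{\sigma^n \chi}^2 = S$.
\end{definition}

\begin{lemma} \label{lem:stationary}
The vector $\sigma \Omega$ is stationary.  If $\chi$ is stationary and $y \in \R$, then $V\chi$ and $\sigma^{iy} \chi$ are stationary, and
\begin{equation} \label{eq:onemove}
\norm{(\sigma^{n+iy} V - V \sigma^{n+iy}) \chi}^2 \leq \left(1 + \frac{y^2}{n^2} \right) D, \qquad \text{where } D = \frac{n^2 \delta}{2(n-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The claims about $\sigma \Omega$ and $\sigma^{iy}\chi$ are immediate, and
\[
\ip{V\chi, bV\chi} = \tr[d \sigma^{-1} \eta(b) \sigma^{-1}] = \tr[\eta(b)] = \tr(db).
\]
If $T = \sigma^{n+iy} V - V \sigma^{n+iy}$, then $T^*T \in \cB$, so that $\norm{T\chi}$ is the same for all stationary $\chi$.  For $\chi = \sigma \Omega$, we have $T\chi = (\sigma^{n+iy} \ell - \ell \sigma^{n+iy})\Omega$, and the estimate is Lemma \ref{lem:delta} (3).
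\end{proof}

\subsection{Concentrating the Weight}

Inequality \eqref{eq:onemove} only lets us move the entire weight $\sigma^n$ at once.  To gather a weight that is spread over several positions into one, we use the Poisson formula on a strip repeatedly, in the spirit of Hirschman's refinement of complex interpolation (compare \cite{SBT2017}).  Let $\Delta_L$ be the set of $\alpha \in [0,\infty)^L$ with $\sum_j \alpha_j = n$, and let $\mathbf{e}_1$, \dots, $\mathbf{e}_L$ be the standard basis of $\C^L$.

\begin{lemma} \label{lem:Poisson}
For each $\alpha \in \Delta_L$, there is a random vector $\beta \in \C^L$ with $\sum_j \beta_j = n$ such that
\begin{enumerate}[(1)]
	\item $\re \beta = n \mathbf{e}_\nu$ for a random index $\nu$ with $\mathbb{P}(\nu = j) = \alpha_j / n$;
	\item the partial sums $y_j = \im(\beta_1 + \dots + \beta_j)$ satisfy $\EE y_j^2 \leq n^2/4$;
	\item $F(\alpha) = \EE F(\beta)$ for every entire function $F: \C^L \to \cH$ which is bounded on $\Delta_L + i\R^L$.
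\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\beta = \alpha$.  As long as there are $a \neq b$ with $\re \beta_a > 0$ and $\re \beta_b > 0$, replace $\beta$ by $\beta + Z(\mathbf{e}_a - \mathbf{e}_b)$, where $Z$ is the point where a new planar Brownian motion started at $0$ leaves the strip $-\re \beta_a < \re z < \re \beta_b$.  Each step keeps $\re \beta$ in $\Delta_L$ and reduces the number of its nonzero coordinates, so there are at most $L - 1$ steps.

The strips have width at most $n$, so the moments of $Z$ are uniformly bounded, and conditionally on the previous steps, $\EE Z = \EE Z^2 = 0$.  Thus, each step preserves the expectations of $F(\beta)$, of $\beta$, and of $(\beta_1 + \dots + \beta_j)^2$.  The first two facts give (3) and (1).  Taking real parts in the third gives
\[
\EE y_j^2 = \Var \re(\beta_1 + \dots + \beta_j) \leq n^2/4,
\]
since the real part takes only the values $0$ and $n$.
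\end{proof}

\begin{proposition} \label{prop:moving}
Let $\chi$ be stationary, and for $\alpha \in \C^L$, let
\[
\psi(\alpha) = V \sigma^{\alpha_L} \dots V \sigma^{\alpha_2} V \sigma^{\alpha_1} \chi.
\]
\begin{enumerate}[(1)]
	\item If $\alpha \in \Delta_L$, then $\norm{\psi(\alpha)}^2 \leq S$.
	\item If $\alpha = (1,\dots,1) \in \Delta_n$ or $\alpha = (n-1,1) \in \Delta_2$, then
	\[
	\re \ip{\sigma^n V^L \chi, \psi(\alpha)} \geq S - \frac{5}{4} n^2 (n-1) \delta.
	\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta$ be as in Lemma \ref{lem:Poisson}, so that $\psi(\alpha) = \EE \psi(\beta)$.  The vector $\psi(\beta)$ is obtained from a stationary vector by applying $\sigma^n$ and then an isometry.  Hence, $\norm{\psi(\beta)}^2 = S$, which proves (1).  Since $\norm{\sigma^n V^L \chi}^2 = S$ as well, we have
\begin{equation} \label{eq:polarization}
S - \re \ip{\sigma^n V^L \chi, \psi(\alpha)} = \frac{1}{2} \EE \norm{\psi(\beta) - \sigma^n V^L \chi}^2.
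\end{equation}

We transform $\psi(\beta)$ into $\sigma^n V^L \chi$ in two stages.  First, we move $\sigma^n$ to the right from position $\nu$ to position $1$, leaving the imaginary powers where they are.  This takes $\nu - 1$ moves.  Second, we move it all the way to the left, collecting the imaginary powers as we go.  This takes $L$ moves, and the $j$th one carries $\sigma^{n + iy_j}$ past $V$.  Here $y_L = 0$.  In every move, the vector to the right is stationary and the operator to the left is an isometry.  Thus, by \eqref{eq:onemove},
\[
\norm{\psi(\beta) - \sigma^n V^L \chi} \leq D^{1/2} \Biggl( \nu + \sum_{j=1}^{L-1} \biggl(1 + \frac{y_j^2}{n^2}\biggr)^{1/2} \Biggr).
\]

For the first choice of $\alpha$, we have $\EE \nu^2 = \frac{1}{6}(n+1)(2n+1) \leq \frac{7}{6}(n-1)^2$, because the difference is $\frac{1}{6}(5n-2)(n-3)$.  For the second choice, $\nu \leq 2 \leq n - 1$.  In both cases $L \leq n$.  By Minkowski's inequality and the bound $\sqrt{7/6} + \sqrt{5/4} < \sqrt{5}$, the right hand side of \eqref{eq:polarization} is at most $\frac{5}{2}(n-1)^2 D = \frac{5}{4} n^2 (n-1) \delta$.
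\end{proof}

\section{The Weighted Moment Estimate} \label{sec:weighted}

\subsection{Statement}

Throughout this section, $k = n + \kappa$, where $n \geq 3$ is an integer and $0 < \kappa < 1$.  We continue to write $S = S_n$ and $\delta = \delta_n$.

\begin{theorem} \label{thm:weighted}
We have
\[
\tau\bigl(d^{1-\kappa} |X|^{2k}\bigr) \leq C_k \left( S - \frac{\delta}{2} \right) - \frac{\delta}{8}.
\]
\end{theorem}

By Observation \ref{obs:regularization}, we may assume that $d$ is invertible.  Let $\xi = X^n \Omega$ and $Y = R^{-1} X$.  Because $R$ commutes with $X$, the operator $Y$ is self-adjoint, and
\[
\tau\bigl(d^{1-\kappa}|X|^{2k}\bigr) = \norm[\big]{R^{1-\kappa} |X|^\kappa \xi}^2 = \norm[\big]{|Y|^\kappa R\xi}^2.
\]
Applying Observation \ref{obs:trial} and writing the variable of minimization as $R\zeta$, we obtain
\begin{equation} \label{eq:variational}
\tau\bigl(d^{1-\kappa}|X|^{2k}\bigr) = c_\kappa \int_0^\infty \min_\zeta \left( \norm{R(\xi - \zeta)}^2 + t^{-1} \norm{X\zeta}^2 \right) t^{\kappa-1}\,dt.
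\end{equation}
We will compute the minimizer in the scalar case (Lemma \ref{lem:scalar}) and use it to build a trial vector.  The low and high degrees of the resulting expression are estimated in Lemmas \ref{lem:low} and \ref{lem:high} respectively.

\subsection{The Scalar Case}

Let $U_0$, $U_1$, \dots\ be the Chebyshev polynomials that form an orthonormal basis of $L^2(\mu)$, so that $xU_j = U_{j-1} + U_{j+1}$ with $U_{-1} = 0$.  Write
\[
x^n = \sum_{j \geq 0} b_j U_j, \qquad \frac{t x^n}{x^2 + t} = \sum_{j \geq 0} z_j U_j,
\]
and set $z_{-1} = 0$.  Then $b_j$ is the number of admissible words of length $n$ and height $j$.  Both $b_j$ and $z_j = z_j(t)$ vanish unless $j \equiv n \pmod 2$.  For the rest of this section, the index $j$ has the parity of $n$ and the index $i$ has the opposite parity.  Observation \ref{obs:trial} in $L^2(\mu)$ gives
\begin{equation} \label{eq:scalaridentity}
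C_k = c_\kappa \int_0^\infty \Biggl( \sum_{j \geq 0} (b_j - z_j)^2 + t^{-1} \sum_{i \geq 0} (z_{i-1} + z_{i+1})^2 \Biggr) t^{\kappa-1}\,dt.
\end{equation}
It will be convenient to parametrize $t$ by $w \in (0,1)$ through
\begin{equation} \label{eq:w}
t = \frac{(1-w)^2}{w}, \qquad \frac{dt}{t} = -\frac{1+w}{w(1-w)}\,dw.
\end{equation}

\begin{lemma} \label{lem:scalar}
We have $z_j \geq 0$ for $j \leq n$, and $z_{n+2a} = (-w)^a (1-w)^{n+1}$ for $a \geq 0$.
\end{lemma}

\begin{proof}
We prove this for all $n \geq 0$ by induction.  Since $2 + t = w + w^{-1}$, the recurrence gives
\[
(x^2 + t) \sum_{a \geq 0} (-w)^a U_{2a} = 1 + t - w = \frac{t}{1-w},
\]
which is the case $n = 0$.  When $n$ increases by one, the new coefficients are $z_{i-1} + z_{i+1}$.  These are nonnegative for $i \leq n - 1$, and they are equal to $(-w)^a(1-w)^{n+2}$ for $i = n + 1 + 2a$.
\end{proof}

\begin{lemma} \label{lem:integrals}
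We have
\begin{align*}
T &:= c_\kappa \int_0^\infty \Biggl( \sum_{j > n} z_j^2 + t^{-1} \sum_{i > n} (z_{i-1} + z_{i+1})^2 \Biggr) t^{\kappa-1}\,dt \leq \kappa, \\
J &:= c_\kappa \int_0^\infty \frac{w}{t} \sum_{j \geq n} z_j^2 \; t^{\kappa-1}\,dt \leq \frac{1}{40}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scalar}, the expression in parentheses is $z_n^2 (w^2 + w)/(1 - w^2)$, and $\sum_{j \geq n} z_j^2 = z_n^2/(1-w^2)$.  After the substitution \eqref{eq:w},
\[
T = c_\kappa \int_0^1 w^{-\kappa} (1-w)^{2k} (1+w)\,dw, \qquad J = c_\kappa \int_0^1 w^{1-\kappa} (1-w)^{2k-2}\,dw.
\]
Since $(1-w)^{2k}(1+w) \leq (1-w)^\kappa$, we get $T \leq c_\kappa \Gamma(1-\kappa)\Gamma(1+\kappa) = \kappa$.

For $J$, we use $2k - 2 \geq 4 + 2\kappa$ and H\"older's inequality to obtain
\[
J \leq c_\kappa \left( \int_0^1 w(1-w)^4\,dw \right)^{1-\kappa} \left( \int_0^1 (1-w)^6\,dw \right)^\kappa = \frac{\cos(\pi x)\, (30/7)^x}{\pi \sqrt{210}},
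\]
where $x = \kappa - 1/2$.  Now $\cos(\pi x) \leq e^{-\pi^2x^2/2}$ for $|x| \leq 1/2$, and $\log(30/7) < 3/2$.  So the numerator is at most $\exp(9/(8\pi^2)) < 9/8$, while the denominator is larger than $45$.
\end{proof}

\subsection{The Trial Vector}

\begin{construction}
Define $\theta_j \in \cH_j$ by
\[
\theta_j = \begin{cases} b_j^{-1} \sum_W W\Omega, & j \leq n, \\ V \sigma^{n-1} V^{j-1} \sigma \Omega, & j > n, \end{cases}
\]
where the sum is over the $b_j$ admissible words of length $n$ and height $j$.  In particular, $\theta_n = \ell^n \Omega$ and $\xi = \sum_j b_j \theta_j$.  Our trial vector is $\zeta = \sum_j z_j \theta_j$.  The series converges because the $\theta_j$'s are bounded and $z_j$ decays geometrically.
\end{construction}

By orthogonality of the spaces $\cH_j$,
\begin{equation} \label{eq:degrees}
\norm{R(\xi - \zeta)}^2 + t^{-1} \norm{X\zeta}^2 = \sum_j (b_j - z_j)^2 \norm{R\theta_j}^2 + t^{-1} \sum_i \norm{\omega_i}^2,
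\end{equation}
where
\[
\omega_i = z_{i-1} \ell \theta_{i-1} + z_{i+1} \ell^* \theta_{i+1},
\]
and the first term is absent if $i = 0$.  We compare \eqref{eq:degrees} with the integrand of \eqref{eq:scalaridentity} one degree at a time.

\begin{lemma} \label{lem:low}
For $j \leq n$ and $i < n$, we have
\[
\norm{R\theta_j}^2 \leq S - \frac{3}{4}\delta, \qquad \norm{\omega_i}^2 \leq (z_{i-1} + z_{i+1})^2 \left( S - \frac{3}{4} \delta \right).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:trees}, a Dyck word of length $2n+2$ has value $S$ if it is a star, and otherwise its value has modulus at most $S - \delta$.  We will express each quantity as a positive combination of such values in which the stars carry at most a quarter of the weight.  Note that every final substring of a star has height at most $2$.  Moreover, $b_j \geq 2$ whenever $j \leq 2$.  Indeed, $b_1 = 2$ for $n = 3$, and $b_0 = 2$ and $b_2 = 3$ for $n = 4$, and $b_j$ does not decrease when $n$ increases by two.

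First,
\[
\norm{R\theta_j}^2 = b_j^{-2} \sum_{W,W'} \tau(W^* W' d) = b_j^{-2} \sum_{W,W'} \tau(W^* W' \ell^* \ell).
\]
The only star that ends in $\ell^*\ell$ is $(\ell^*\ell)^{n+1}$.  So at most one of the $b_j^2$ terms is a star, and if there is one, then $j \leq 1$ and $b_j^2 \geq 4$.

Next, $\omega_i = \sum_W c_W W\Omega$, where $W$ ranges over the admissible words of length $n + 1$ and height $i$.  Here $c_W = z_j / b_j$, where $j = i \pm 1$ is the height of the last $n$ letters of $W$.  These weights are nonnegative by Lemma \ref{lem:scalar}, and their sum is $z_{i-1} + z_{i+1}$.  We have
\[
\norm{\omega_i}^2 = \sum_{W,W'} c_W c_{W'} \tau(W^*W').
\]
If $W^*W'$ is a star, then $W = W'$ is its right half.  The right halves of the two stars have $(i,j) = (1,0)$ and $(1,2)$ when $n$ is even, and $(i,j) = (0,1)$ and $(2,1)$ when $n$ is odd.  So for a given $i$, there is at most one for each $j$, and their total weight is at most
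\[
\frac{z_{i-1}^2}{4} + \frac{z_{i+1}^2}{4} \leq \frac{1}{4} (z_{i-1} + z_{i+1})^2. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:high}
For $j > n$ and $i > n$, we have
\[
\norm{R\theta_j}^2 \leq S, \qquad \norm{\omega_i}^2 \leq (z_{i-1} + z_{i+1})^2 S + \frac{5}{2} n^2(n-1)\, w z_{i-1}^2\, \delta.
\]
\end{lemma}

\begin{proof}
We have $R\theta_j = V\sigma^{n-1} V^{j-1} \sigma \cdot \sigma\Omega$.  In the notation of Proposition \ref{prop:moving}, this is $\psi(1,0,\dots,0,n-1)$ with $\chi = \sigma \Omega$.  This proves the first claim.

For the second claim, Lemma \ref{lem:scalar} gives $\omega_i = z_{i-1}(\ell \theta_{i-1} - w \ell^* \theta_{i+1})$.  Since $\ell = V\sigma$, we have $\ell^* \theta_{i+1} = \sigma^n V^i \sigma \Omega$ and
\[
\ell \theta_{i-1} = \begin{cases} (V\sigma)^n \cdot V \sigma \Omega, & i = n + 1, \\ V \sigma V \sigma^{n-1} \cdot V^{i-2} \sigma \Omega, & i > n + 1. \end{cases}
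\]
Thus, $\ell \theta_{i-1} = \psi(\alpha)$ and $\ell^* \theta_{i+1} = \sigma^n V^L \chi$, where $\chi = V^{i-L}\sigma\Omega$ is stationary and $\alpha \in \Delta_L$ is one of the two choices in Proposition \ref{prop:moving} (2).  Expanding the square, we obtain
\[
\norm{\omega_i}^2 \leq z_{i-1}^2 \left( S + w^2 S - 2w \Bigl( S - \frac{5}{4} n^2(n-1)\delta \Bigr) \right).
\]
This is the asserted bound, because $z_{i-1} + z_{i+1} = (1-w) z_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Substitute Lemmas \ref{lem:low} and \ref{lem:high} into \eqref{eq:degrees} and integrate as in \eqref{eq:variational}.  In \eqref{eq:scalaridentity}, the degrees above $n$ contribute $T$ and the others contribute $C_k - T$.  Hence, by Lemma \ref{lem:integrals},
\begin{align*}
\tau\bigl(d^{1-\kappa}|X|^{2k}\bigr) &\leq (C_k - T)\left(S - \frac{3}{4}\delta\right) + TS + \frac{5}{2} n^2(n-1) J \delta \\
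&\leq C_k \left(S - \frac{\delta}{2}\right) - \frac{4(C_k - 3\kappa) - n^2(n-1)}{16}\, \delta.
\end{align*}
The function $k \mapsto C_k$ is convex, so $C_k - C_n \geq \kappa(C_3 - C_2) = 3\kappa$.  It therefore suffices to check that $4C_n \geq n^2(n-1) + 2$.  For $n = 3$ and $n = 4$, this reads $20 \geq 20$ and $56 \geq 50$.  When $n \geq 4$ increases by one, the left hand side is multiplied by $(4n+2)/(n+2) \geq 3$, and the right hand side by at most $25/12$.
\end{proof}

\section{Proof of the Main Theorem} \label{sec:mainproof}

We write $p = 2k$.  If $d$ commutes with every $A_i$, then $\eta(d^j) = d^{j+1}$, so every Dyck word of length $2m$ has value $\tr(d^m)$.  In that case $X$ has the same distribution as $\sigma \otimes s_1$, and equality holds in \eqref{eq:main}.  Taking $r = 1$ and $A_1 = 1$ shows that $K_p \geq \norm{s_1}_p$.  For arbitrary coefficients, the Dyck words of lengths $2$ and $4$ give
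\begin{equation} \label{eq:lowmoments}
\tau(X^2) = \tr(d), \qquad \tau(X^4) = 2 \tr(d^2),
\end{equation}
which settles $p = 4$.  By Lemma \ref{lem:delta} (1), it remains to prove \eqref{eq:main} for $k > 2$ and to show that equality forces some $\delta_n$ to vanish.

\subsection{The Case $p \geq 6$}

If $k \geq 3$ is an integer, then Proposition \ref{prop:trees} gives
\[
\tau(X^{2k}) \leq C_k \tr(d^k) - (C_k - 2) \delta_{k-1},
\]
and we are done.  So let $k = n + \kappa$ with $n \geq 3$ and $0 < \kappa < 1$.  For a tuple of coefficients $A = (A_1,\dots,A_r)$, denote
\[
N(A) = \tr(d^k), \qquad \Phi(A) = \tau(|X|^{2k}) - C_k N(A).
\]
By homogeneity, it suffices to consider tuples with $\sum_i \norm{A_i} \leq 1$, which we call \emph{normalized}.  For these we have $\norm{d} \leq 1$ and $\norm{X} \leq 2$.  The operation in the next lemma resembles a step of continuous operator scaling \cite{KLLR2018}, although its purpose here is to shrink $d$ to zero rather than to make it scalar.

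\begin{lemma} \label{lem:step}
Let $A$ be normalized, let $H = d^{1-\kappa}$, and for $0 < h \leq 1$, let
\[
A_i' = (1 - hH) A_i (1 - hH).
\]
Then $A'$ is normalized, and for some constant $c > 0$ depending only on $k$,
\[
\Phi(A') \geq \Phi(A) + \frac{k}{2} h \delta_n - ch^2, \qquad N(A') \leq N(A) - 2kh\, N(A)^{(n+1)/k} + ch^2.
\]
\end{lemma}

\begin{proof}
The tuple $A'$ is normalized because $0 \leq H \leq 1$.  With errors measured in operator norm,
\[
X' = X - h(HX + XH) + O(h^2), \qquad d' = d - 2h(Hd + \eta(H)) + O(h^2).
\]
If $Y$ and $Y'$ are self-adjoint elements of a tracial von Neumann algebra and $f$ is $C^2$ on an interval containing their spectra, then
\[
\bigl| \tau\bigl(f(Y') - f(Y) - f'(Y)(Y' - Y)\bigr) \bigr| \leq \frac{1}{2} \norm{f''}_\infty \norm{Y' - Y}^2.
\]
This follows by integrating Taylor's inequality against the joint spectral measure, at the vector $1$, of left multiplication by $Y'$ and right multiplication by $Y$.  Therefore,
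\begin{align*}
\tau(|X'|^{2k}) &= \tau(|X|^{2k}) - 4kh\, \tau\bigl(d^{1-\kappa} |X|^{2k}\bigr) + O(h^2), \\
N(A') &= N(A) - 2kh \left( S_n + \tr[d^{1-\kappa} \eta(d^{k-1})] \right) + O(h^2),
\end{align*}
where the implicit constants depend only on $k$.  The estimate for $N$ follows because $S_n \geq N(A)^{(n+1)/k}$ by Jensen's inequality.  For $\Phi$, Theorem \ref{thm:weighted} and Lemma \ref{lem:delta} (2) give
\[
\Phi(A') - \Phi(A) \geq -4kh \left( C_k \Bigl(S_n - \frac{\delta_n}{2}\Bigr) - \frac{\delta_n}{8} \right) + 2kh\, C_k (2S_n - \delta_n) - ch^2,
\]
and the right hand side is $\frac{k}{2} h\delta_n - ch^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p \geq 6$]
Let $A$ be normalized.  Fix $0 < \epsilon < 1$, let $\lambda = k \epsilon^{(n+1)/k}$, and take $h \leq \min(1,\lambda/c)$.  We apply the operation of Lemma \ref{lem:step} repeatedly, recomputing $H$ each time.  Initially $N \leq 1$, and as long as $N \geq \epsilon$, each step decreases $N$ by at least $\lambda h$.  So after at most $1 + 1/(\lambda h)$ steps, we reach a normalized tuple $\tilde{A}$ with $N(\tilde{A}) < \epsilon$.  This tuple satisfies
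\[
\Phi(\tilde{A}) \leq \tau(|\tilde{X}|^{2k}) \leq 4^{k-1} \tr(\tilde{d}) \leq 4^{k-1} \epsilon^{1/k}.
\]
Since each step decreases $\Phi$ by at most $ch^2$,
\[
\Phi(A) \leq 4^{k-1} \epsilon^{1/k} + ch^2 \left(1 + \frac{1}{\lambda h} \right).
\]
Letting $h \to 0$ and then $\epsilon \to 0$, we obtain $\Phi(A) \leq 0$, which is \eqref{eq:main}.

If $\Phi(A) = 0$, then applying what we have just proved to $A'$ gives $\frac{k}{2} h \delta_n \leq ch^2$ for all $h \in (0,1]$.  Hence, $\delta_n = 0$.
\end{proof}

\subsection{The Case $p < 6$}

For small exponents, we interpolate directly between $X$ and $\sigma \otimes s_0$.  This is a free version of Gaussian interpolation (compare \cite{BBvH2023}), and it rests on two standard facts, whose proofs we include.

\begin{lemma} \label{lem:SD}
For $t > 0$, let $g = E[(t + X^2)^{-1}]$.  Then for each $j$,
\[
\tau\bigl[(A_j \otimes s_j) X(t + X^2)^{-1}\bigr] = t \tr(A_j g A_j g).
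\]
\end{lemma}

\begin{proof}
Sorting the non-crossing pairings according to the partner of the first letter gives
\[
\tau[(A_j \otimes s_j) X^m] = \sum_{a + b = m - 1} \tr\bigl(A_j E[X^a] A_j E[X^b]\bigr).
\]
Let $G(z) = E[(z - X)^{-1}]$.  By summing the power series and using analytic continuation,
\[
\tau[(A_j \otimes s_j)(z - X)^{-1}] = \tr[A_j G(z) A_j G(z)] \text{ for } z \not\in \R.
\]
Since $E[X^m] = 0$ for odd $m$, we have $G(i\sqrt{t}) = -i\sqrt{t}\, g$.  Now take real parts at $z = i\sqrt{t}$.
\end{proof}

\begin{lemma} \label{lem:Q}
For self-adjoint $b \in \cB$, let $Q(b) = \tr(\sigma b \sigma b) - \tr[b\, \eta(b)]$.  Then $Q(b) \geq 0$, and $Q(b + x) = Q(b)$ for $x \in \R$.
\end{lemma}

\begin{proof}
The second claim follows from $\eta(1) = \sigma^2$.  For the first, assume that $d$ is invertible.  The map $P(b) = \sigma^{-1} \eta(b) \sigma^{-1}$ is unital and completely positive, and hence contractive on $\cB$.  The operator
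\[
\Theta(y) = \sigma^{-1/2} \eta(\sigma^{-1/2} y \sigma^{-1/2}) \sigma^{-1/2}
\]
is bounded and self-adjoint on $L^2(\cB)$, and for $y = \sigma^{1/2} b \sigma^{1/2}$, we have $\Theta^m(y) = \sigma^{1/2} P^m(b) \sigma^{1/2}$.  This sequence is bounded, so the spectral measure of $\Theta$ at $y$ is supported in $[-1,1]$.  Thus, $Q(b) = \ip{y, (1 - \Theta)y} \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $4 < p < 6$]
Let $k = 2 + \kappa$, let $s_0$ be an additional free semicircular variable, and for $0 \leq \theta \leq \pi/2$, let
\[
X_\theta = (\cos \theta) X + (\sin \theta)\, \sigma \otimes s_0, \qquad g_\theta(t) = E[(t + X_\theta^2)^{-1}].
\]
The squares of the coefficients of $X_\theta$ add up to $d$ for every $\theta$.  So by \eqref{eq:lowmoments}, the derivative $\dot{X}_\theta$ satisfies $\tau(\dot{X}_\theta X_\theta) = \tau(\dot{X}_\theta X_\theta^3) = 0$.  By \eqref{eq:fractional}, the derivative of $|x|^{2k}$ is
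\[
2k c_\kappa \int_0^\infty \left( x^3 - tx + \frac{t^2 x}{t + x^2} \right) t^{\kappa-1}\,dt.
\]
Applying Lemma \ref{lem:SD} to each coefficient of $X_\theta$, we find for $0 < \theta < \pi/2$ that
\[
\frac{d}{d\theta} \tau(|X_\theta|^{2k}) = 2k c_\kappa \sin \theta \cos \theta \int_0^\infty Q(g_\theta(t))\, t^{\kappa + 2}\,dt \geq 0.
\]
Since $\tau(|X_{\pi/2}|^{2k}) = C_k \tr(d^k)$, this proves \eqref{eq:main}.

In the case of equality, continuity gives $Q(g_{\pi/4}(t)) = 0$ for every $t$.  Hence, $Q(t - t^2 g_{\pi/4}(t)) = 0$.  As $t \to \infty$, the argument of $Q$ converges to $d$, and therefore $\delta_2 = Q(d) = 0$.
\end{proof}

The same identity shows why the theorem stops at $p = 4$.

\begin{proposition} \label{prop:belowfour}
For $2 < p < 4$, we have $K_p = 2^{1/p}$.
\end{proposition}

\begin{proof}
Let $k = 1 + \kappa$, and for $t > 0$, let $q = 1 - tg = E[X^2(t + X^2)^{-1}] \geq 0$.  By Lemma \ref{lem:SD},
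\[
\tau[X^4(t + X^2)^{-1}] = \tr(d) - t^2 \tr[g\, \eta(g)] = 2\tr(dq) - \tr[q\, \eta(q)] \leq 2 \tr(dq).
\]
Integrating as in \eqref{eq:fractional} and using operator concavity of $x^\kappa$, we obtain
\[
\tau(|X|^{2k}) \leq 2 \tr\bigl(d\, E[|X|^{2\kappa}]\bigr) \leq 2 \tr(d^k).
\]

For the lower bound, take $A_i = e_{0,i} + e_{i,0} \in M_{r+1}(\C)$ with the unnormalized trace $\Tr$.  Then $\Tr(d^k) = r^k + r$, while
\[
(\Tr \otimes \phi)(|X|^{2k}) = 2 \phi\bigl[(s_1^2 + \dots + s_r^2)^k\bigr] \geq 2r^k.
\]
Since $k > 1$, the claim follows by letting $r \to \infty$.
\end{proof}

\section{Circular Variables and Free Group Generators} \label{sec:freegroup}

For an operator $T$, we denote its self-adjoint dilation by
\[
\widehat{T} = \begin{pmatrix} 0 & T \\ T^* & 0 \end{pmatrix}.
\]
With normalized traces, $\norm{\widehat{T}}_p = \norm{T}_p$.

\subsection{The Circular Case}

\begin{proof}[Proof of Corollary \ref{cor:freegroup} for circular variables]
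Write $x_j = (s_j + is_j')/\sqrt{2}$, where all the $s_j$ and $s_j'$ are free semicircular variables.  The dilation of $\sum_j A_j \otimes x_j$ has the form \eqref{eq:defX}, with the $2r$ coefficients $\widehat{A_j}/\sqrt{2}$ and $\widehat{iA_j}/\sqrt{2}$.  Their squares add up to $\diag(\sum_j A_jA_j^*, \sum_j A_j^*A_j)$.  Thus, \eqref{eq:freegroup} follows from Theorem \ref{thm:main}.  Equality holds for $r = 1$ and $A_1 = 1$.
\end{proof}

\subsection{The Free Group Case}

We compare the generators with circular variables by means of a random matrix model, in which we change one scalar entry at a time.  Each such change reduces to a scalar inequality by the following result.

\begin{theorem}[Hein\"avaara \cite{Heinavaara2025}] \label{thm:Heinavaara}
For Hermitian matrices $B$ and $B'$ of the same size and $p > 0$, there is a positive measure $\rho$ on $\R^2$ such that
\[
\Tr |xB + yB'|^p = \int |ax + by|^p\,d\rho(a,b) \text{ for all } x, y \in \R.
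\]
\end{theorem}

\begin{lemma} \label{lem:replacement}
Let $p \geq 3$, let $\varepsilon$ be a uniform random sign, and let $\gamma$ be a random variable with law $\mu$.  For any square matrices $B$ and $B'$ of the same size,
\[
\EE \norm{\varepsilon B + B'}_p^p \leq \EE \norm{\gamma B + B'}_p^p.
\]
\end{lemma}

\begin{proof}
By applying Theorem \ref{thm:Heinavaara} to the dilations, we reduce to the case of real scalars $a$ and $b$.  Here we use the classical convexity argument of Whittle \cite{Whittle1960}.  Let $f(x) = |b + ax|^p + |b - ax|^p$.  Since $p \geq 3$, the function $f''$ is even and convex, and hence non-decreasing on $[0,\infty)$.  As $f'(0) = 0$, it follows that $f'(x)/x$ is non-decreasing, so $u \mapsto f(\sqrt{u})$ is convex.  Jensen's inequality gives $f(1) \leq \EE f(\gamma)$, which is the claim because $\gamma$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:freegroup} for free group generators]
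For $i = 1$, \dots, $r$, let $U_i$ and $U_i'$ be $m \times m$ Haar unitary matrices, and let $D_i$ be a diagonal matrix with i.i.d.\ entries, where all of these are independent.  Consider
\[
T_m = \sum_i A_i \otimes U_i D_i U_i'.
\]
By Voiculescu's asymptotic freeness theorem \cite{Voiculescu1991}, the matrices $U_i D_i U_i'$ converge in $*$-distribution as $m \to \infty$ to $*$-free $R$-diagonal elements.  The modulus of each limit has the same law as the modulus of a diagonal entry; see \cite[Lectures 15 and 23]{NS2006}.  So if the entries are random signs, the limits are free Haar unitaries, which have the $*$-distribution of the free group generators.  If the entries have law $\mu$, the limits are free standard circular variables.

In either case, $T_m$ is uniformly bounded, so by polynomial approximation $\EE \norm{T_m}_p^p$ converges to the corresponding left hand side of \eqref{eq:freegroup}.  Conditionally on everything else, $T_m$ is an affine function of any one diagonal entry.  So by Lemma \ref{lem:replacement}, replacing the signs one at a time by variables with law $\mu$ can only increase $\EE \norm{T_m}_p^p$.  Thus, \eqref{eq:freegroup} for the generators follows from the circular case.

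For optimality, take scalar coefficients $A_i = r^{-1/2}$.  By the free central limit theorem, the sum converges in $*$-distribution to a standard circular variable as $r \to \infty$.  Since all moments converge, the left hand side of \eqref{eq:freegroup} tends to $C_{p/2}$, while both norms on the right hand side are equal to $1$.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusion}

\subsection{Other Test Functions}

By \eqref{eq:lowmoments}, the distributions of $X^2$ and $d \otimes s_1^2$ have the same first two moments, and by Theorem \ref{thm:main}, all their higher real moments are ordered.  It is natural to ask whether
\[
\tau[f(X^2)] \leq \tau[f(d \otimes s_1^2)]
\]
for every smooth $f$ with $f''' \geq 0$.  We do not know the answer.  Our proof relies on homogeneity both to choose the weight $d^{1-\kappa}$ and to absorb $R$ into the operator $Y$ in \eqref{eq:variational}.

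\subsection{Other Fock Spaces}

Buchholz's theorem covers $q$-Gaussian variables, and one can ask for its extension to real exponents when $0 < q < 1$.  The rescaling argument in \S \ref{sec:mainproof} uses only that the variables are bounded and that the state is a trace.  So it would be enough to prove the analogue of Theorem \ref{thm:weighted}.  However, \S \ref{sec:moving} uses the relation $\ell^* b \ell = \eta(b)$, which acquires an additional term when $q \neq 0$, and we have not estimated the contribution of that term.

\end{document}
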